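# A short proof that incomplete ends of flat fronts in $H^3$ are asymptotic to cycloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokubu, Rossman, Umehara and Yamada proved that the horospherical slices of an incomplete, weakly complete, regular end of finite type of a flat front in hyperbolic 3-space are asymptotic to epicycloids or hypocycloids. We give a short proof of the whole theorem, including its assertions on cuspidal edges and self-intersections. From the theory of flat fronts we use only the holomorphic representation formula. After rescaling, the end extends real-analytically to height zero, and the cycloid is its slice at that height.

## 1. Setting and statement

We use the model $H^3=\{(\zeta,h)\in\mathbb C\times\mathbb R: h>0\}$. Let $f=(\zeta,h)\colon\mathbb D^*\to H^3$ be a flat front on the punctured unit disc, whose complex structure is the canonical one of $f$.

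**The representation formula** ([GMM]; [KUY2, §§1–2] for fronts). On the universal cover of $\mathbb D^*$ there is a holomorphic immersion $E$ into $\mathrm{SL}(2,\mathbb C)$ with

$$
E=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad
E^{-1}dE=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix},\qquad
(\zeta,h)=\frac{(A\bar C+B\bar D,\ 1)}{|C|^2+|D|^2}. \tag{1}
$$

The *hyperbolic Gauss maps* $G=A/C$ and $G_*=B/D$ are single-valued, and so are $|\omega|$ and $|\theta|$. The induced metric is $|\omega+\bar\theta|^2$. Hence, with $\rho=\theta/\omega$, the singular set is $\{|\rho|=1\}$.

Orientation-preserving isometries of $H^3$ act on $E$ by left multiplication and do not change $\omega,\theta$. Right multiplication by $\mathrm{diag}(e^{i\beta},e^{-i\beta})$, $\beta\in\mathbb R$, does not change $f,G,G_*$, and multiplies $\rho$ by a constant.

The end $f$ is called:

- *regular* if $G$ and $G_*$ are meromorphic at $0$;
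- *complete* if singular points do not accumulate at $0$ and every path tending to $0$ has infinite induced length;
- *weakly complete* if every such path has infinite length in the metric $|\omega|^2+|\theta|^2$;
- *of finite type* if the latter metric has finite total curvature near $0$.

The *ramification order* of a nonconstant meromorphic function at $0$ is its local degree there. For positive integers $m\ne n$, put $p=n/m$ and

$$
\Gamma_{m,n}(t)=(1+p)e^{i(m-n)t}+(1-p)e^{i(m+n)t},\qquad t\in S^1=\mathbb R/2\pi\mathbb Z .
$$

This is an epicycloid if $p<1$ and a hypocycloid if $p>1$, traversed $d=\gcd(m+n,m-n)$ times.

**Theorem 1.** *Let $f$ be an incomplete, weakly complete, regular end of finite type that is not contained in a geodesic. Then $G$ and $G_*$ have the same ramification order $m$ at $0$. The function $\rho$ is holomorphic at $0$, nonconstant, and has ramification order $n\neq m$. Put $p=n/m$. After an isometry of $H^3$, the following hold.*

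**(a)** *A punctured neighbourhood of $0$ has coordinates $(t,h)\in S^1\times(0,s_0^m)$ in which*

$$
f=(\varphi_h(t),h),\qquad \varphi_h(t)=h^{1+p}F(h^{1/m},t).
$$

*Here $F$ is real-analytic on $(-s_0,s_0)\times S^1$ and $F(0,\cdot)=\Gamma_{m,n}$. In particular,*

$$
\varphi_h(t)=h^{1+p}\,\Gamma_{m,n}(t)+O(h^{1+p+1/m})
$$

*uniformly in $t$, and this expansion may be differentiated any number of times in $t$.*

**(b)** *In this neighbourhood the singular set consists of $2n$ disjoint curves of cuspidal edge points. Each curve meets each slice $\varphi_h$ once, at an ordinary cusp. As $h\to0$, the parameters of these cusps tend to those of the $2n$ cusps of $\Gamma_{m,n}$.*

**(c)** *$f$ is injective on some punctured neighbourhood of $0$ if and only if $|m-n|=1$.*

A *cuspidal edge point* is a point near which the map is $(q,s)\mapsto(q^2,q^3,s)$ in suitable coordinates on source and target.

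Write $m=m_0d$ and $n=n_0d$. Then $m_0-n_0$ is an integer, so $|m-n|=1$ means exactly that $d=1$ and $|m_0-n_0|=1$. Also $h\to0$ at the puncture, so $f$ is proper on each closed punctured subdisc. On such a subdisc, injectivity near $0$ is equivalent to the absence of self-intersections outside a sufficiently large geodesic ball. Thus (c) is the criterion stated in [KRUY2].

### Previous work and what is new

Gálvez, Martínez and Milán [GMM] showed that complete regular ends are asymptotic to coverings of rotational ends. Theorem 1, with remainder $o(h^{1+p})$, is the main theorem of Kokubu, Rossman, Umehara and Yamada [KRUY2]. Theirs is the only proof I know. It uses:

- the finiteness of the orders of $\omega$ and $\theta$ [KRUY1, Proposition 3.2], proved with an auxiliary surface of constant mean curvature one and results of Bryant and Osserman;
- the ratio of the Gauss maps and a choice of "dominant pair";
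- "indentation numbers" of geodesics, with a case analysis of centered and centerless ends;
- a normal form for $\omega$ and expansions of all four entries of $E$;
- a separate identification of the maximum indentation number with $n$;
- the cuspidal edge criterion of [KRSUY], which rests on versal unfoldings.

The proof below uses none of these. Beyond (1), it needs only elementary analysis and the fact that a Jordan curve has winding number $0$ or $\pm1$ about any point off it. The simplification comes from working with the single function $u=\log(C/D)$, in a coordinate in which $(G-G_*)/2=z^m$. The leading term of $u$ gives both $n$ and the cycloid, and $m\arg z$ is *exactly* the normal angle of every slice.

The analytic extension in (a) strengthens the original statement. It also yields (c), which [KRUY2] states without a separate argument. Some argument is needed there, because a small perturbation $(q^2,q^3-\varepsilon q)$ of a cusp can contain a loop.

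Several ingredients are borrowed. Formula (2) below is a symmetric rewriting of the representation by two Gauss maps in [KUY1]. Viewing a flat surface through its normal geodesics goes back to Bianchi; see Roitman [Ro]. The lower triangular isometry in Step 1 is the one used in [KRUY2] to find the principal axis, and the length estimate in Lemma 2 follows [KRUY1, Theorem 3.3]. Parametrizing plane fronts by their normal angle is classical; see [LLR].

## 2. The end in terms of one function

Let $f$ be a regular end. After an isometry and a shrinking of the disc, $G$ and $G_*$ are finite, also at $0$. Then $C$ and $D$ have no zeros. Set

$$
M=\frac{G+G_*}{2},\qquad R=\frac{G-G_*}{2}=\frac1{2CD},\qquad u=\log\frac CD,\qquad x=\operatorname{Re}u .
$$

The functions $M$ and $R$ are holomorphic on the full disc, and $R\ne0$ away from $0$. We claim that

$$
\boxed{\ \zeta=M+R\tanh x,\qquad h=\frac{|R|}{\cosh x},\qquad dM=-R\,du.\ } \tag{2}
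$$

The first two identities follow by substituting $A=GC$, $B=G_*D$, $C^2=e^{u}/(2R)$ and $D^2=e^{-u}/(2R)$ in (1). For the third, (1) gives $\omega=-C^2dG$ and $\theta=D^2dG_*$, so

$$
du=\frac{D}{C}\,\omega-\frac{C}{D}\,\theta=-CD\,(dG+dG_*)=-\frac{dM}{R}.
$$

By (2), both $x$ and $du$ are single-valued. Since $G=M+R$ and $G_*=M-R$, we also obtain

$$
\omega=-\frac{e^{u}}2\Big(\frac{dR}{R}-du\Big),\qquad
\theta=-\frac{e^{-u}}2\Big(\frac{dR}{R}+du\Big). \tag{3}
$$

Finally, differentiating (2) gives

$$
\operatorname{Re}\frac{d\zeta}{R}
=-dx+\tanh x\;d\log|R|+(1-\tanh^2x)\,dx
=\tanh x\,\frac{dh}{h}. \tag{4}
$$

So $R$ is normal to each slice $h=\text{const}$.

**Lemma 2.** *Suppose that the regular end $f$ is weakly complete and of finite type. Then, in a suitable holomorphic coordinate $z$ centered at $0$,*

$$
R=z^m,\qquad u=-a\log z+w(z),
$$

*with $m\ge1$, $a\in\mathbb R$, and $w$ holomorphic at $0$. The end is incomplete if and only if $a=0$ and $\operatorname{Re}w(0)=0$.*

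*Proof.* If $R(0)\ne0$, then (2) and (3) make $u,\omega,\theta$ holomorphic at $0$, contradicting weak completeness. So we can choose $z$ with $R=z^m$, $m\geq 1$.

The form $du=-dM/R$ is meromorphic at $0$. Its residue is real because $x$ is single-valued. Hence $u=-a\log z+w$, with $a$ real and $w$ meromorphic. With $r=|z|$, formula (3) gives

$$
|\omega|=e^{x}\,|m-zu'|\,\frac{|dz|}{2r},\qquad
|\theta|=e^{-x}\,|m+zu'|\,\frac{|dz|}{2r},\qquad
\rho=e^{-2u}\,\frac{m+zu'}{m-zu'} . \tag{5}
$$

Write $|\omega|^2+|\theta|^2=e^{2v}|dz|^2$, and let $V(r)$ be the mean of $v$ over $|z|=r$. The curvature form is $-\Delta v$ times the Euclidean area form. By Green's formula and finite type, $rV'(r)$ is bounded, so $V(r)=O(\log(1/r))$.

Suppose $w$ has a pole of order $k\ge1$. Then $x=\operatorname{Re}(cz^{-k})+o(r^{-k})$ with $c\ne0$. Also $zu'\to\infty$, so (5) gives $v\ge|x|$ near $0$. Thus $V(r)$ is at least a positive multiple of $r^{-k}$, a contradiction. Hence $w$ is holomorphic at $0$, and $zu'\to-a$.

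The induced length element satisfies

$$
|\omega+\bar\theta|\ \ge\ \big||\omega|-|\theta|\big|=|L|\,\frac{|dz|}{2r},
\qquad L=e^{x}|m-zu'|-e^{-x}|m+zu'| .
$$

As $z\to0$, the function $L$ tends to $+\infty$ if $a>0$, to $-\infty$ if $a<0$, and to $2m\sinh(\operatorname{Re}w(0))$ if $a=0$. So the end is complete unless $a=\operatorname{Re}w(0)=0$.

In that remaining case, (5) shows that $\log|\rho|$ is harmonic near $0$ and vanishes at $0$. It therefore has a zero on every small circle about $0$, and the end is incomplete. $\square$

## 3. Proof of Theorem 1

### Step 1. Normalization

By Lemma 2, $R=z^m$ and $u$ is holomorphic at $0$ with $\operatorname{Re}u(0)=0$. Right multiplication of $E$ by $\mathrm{diag}(e^{i\beta},e^{-i\beta})$ adds $2i\beta$ to $u$, so we may assume $u(0)=0$. A horizontal translation gives $M(0)=0$. Then $M=O(z^{m+1})$ by (2), and

$$
G=z^m+O(z^{m+1}),\qquad G_*=-z^m+O(z^{m+1}). \tag{6}
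$$

Thus both Gauss maps have ramification order $m$.

The isometry $\left(\begin{smallmatrix}1&0\\ b&1\end{smallmatrix}\right)$ fixes $A,B$ and replaces $C,D$ by $C(1+bG)$, $D(1+bG_*)$. It preserves (6) and replaces $u$ by

$$
u+\log\frac{1+bG}{1+bG_*}=u+2bz^m+O(z^{m+1}).
$$

Choose $b$ to cancel the coefficient of $z^m$. Then the order of vanishing $l$ of $u$ differs from $m$. Choose $z$ anew so that $R=z^m$; this does not affect $l$.

If $u\equiv0$, then (2) gives $M\equiv0$ and $\zeta\equiv0$ near $0$. By analyticity $f$ would lie in a geodesic, which is excluded. Hence $u=cz^l+O(z^{l+1})$ with $c\neq0$, and (5) gives

$$
\rho=1+2c\Big(\frac lm-1\Big)z^l+O(z^{l+1}).
$$

So $\rho$ has ramification order $n=l\ne m$.

For $\mu\in\mathbb C\setminus\{0\}$, the isometry $(\zeta,h)\mapsto(\mu^m\zeta,|\mu|^mh)$ multiplies $M$ and $R$ by $\mu^m$ and does not change $C/D$. In the new coordinate $\mu z$, the coefficient $c$ becomes $c\mu^{-n}$. We may therefore assume $c=2(1+p)$. Integrating $dM=-R\,du$, we arrive at

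$$
R=z^m,\qquad u=2(1+p)z^n+O(z^{n+1}),\qquad M=-2p\,z^{m+n}+O(z^{m+n+1}). \tag{7}
$$

### Step 2. The cycloid

By (2), $\zeta$ is real-analytic on a full neighbourhood of $z=0$. Substituting (7) and using $\tanh x=x+O(x^3)$ gives

$$
\zeta=(1+p)\,z^m\bar z^{\,n}+(1-p)\,z^{m+n}+O(|z|^{m+n+1}).
$$

For $z=re^{it}$, the leading term is $r^{m+n}\Gamma_{m,n}(t)$.

Put $\xi=z(\cosh x)^{-1/m}$. This map is real-analytic and its differential at $0$ is the identity. So $\xi$ is a real-analytic coordinate near $0$, in which $\zeta$ has the same leading Taylor term. Writing $\xi=se^{it}$ with $s>0$, we have exactly

$$
h=s^m,\qquad t=\arg z .
$$

Regard $\zeta$ as a function of $\xi$. Then $\zeta(se^{it})$ is real-analytic on $(-s_0,s_0)\times S^1$ for some $s_0>0$, and equals $s^{m+n}\Gamma_{m,n}(t)+O(s^{m+n+1})$. Hence

$$
F(s,t)=s^{-(m+n)}\,\zeta(se^{it})
$$

is real-analytic there, with $F(0,\cdot)=\Gamma_{m,n}$. Since $s^{m+n}=h^{1+p}$, this proves (a).

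### Step 3. Singular points

Consider the rescaled end

$$
\Phi\colon(-s_0,s_0)\times S^1\to\mathbb C\times\mathbb R,\qquad \Phi(s,t)=(F(s,t),s).
$$

For $s>0$, the map $f$ is $\Phi$ followed by the diffeomorphism $(W,s)\mapsto(s^{m+n}W,s^m)$ of the upper half-space. So it suffices to study $\Phi$. We do so on its whole domain, *including $s=0$*.

Since $R=|z|^me^{imt}$, identity (4) gives $\operatorname{Re}(e^{-imt}F_t)=0$ for $s>0$, and hence for all $s$ by analyticity. Therefore

$$
F_t=ie^{imt}\kappa(s,t),\qquad \kappa\ \text{real},\qquad \kappa(0,t)=2m(1-p^2)\cos nt, \tag{8}
$$

where the last formula comes from differentiating $\Gamma_{m,n}$.

The singular points of $\Phi$ are the zeros of $\kappa$. As $p\ne1$, the function $\kappa(0,\cdot)$ has exactly $2n$ zeros, all simple. Apply the implicit function theorem and decrease $s_0$. The singular set then consists of $2n$ disjoint analytic curves $t=\tau(s)$, one through each of these zeros, and $\kappa_t\ne0$ along them.

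Fix one such curve, and let $\epsilon$ be the sign of $\kappa_t$ on it. Use the source coordinates $(y,s)$ and target coordinates $(X,Y,s)$ given by

$$
y=t-\tau(s),\qquad X+iY=\epsilon\,\frac{W-F(s,\tau(s))}{ie^{im\tau(s)}} .
$$

By (8), $\Phi$ takes the form

$$
X+iY=\epsilon\int_0^y e^{im\eta}\,\kappa(s,\tau(s)+\eta)\,d\eta .
$$

With $\kappa_t$ evaluated on the curve, this gives

$$
X=\tfrac12|\kappa_t|\,y^2+O(y^3),\qquad Y=\tfrac m3|\kappa_t|\,y^3+O(y^4).
$$

Near any point of the curve, replace $y$ by the analytic coordinate $q=y\sqrt{X/y^2}$, so that $X=q^2$. Separating even and odd powers of $q$, write

$$
Y=Y_0(q^2,s)+q^3\,Y_1(q^2,s),
$$

with $Y_0,Y_1$ analytic and $Y_1(0,s)\neq0$. Now replace the target coordinate $Y$ by $(Y-Y_0(X,s))/Y_1(X,s)$. Then $\Phi$ becomes

$$
(q,s)\mapsto(q^2,q^3,s).
$$

So every singular point is a cuspidal edge point. All these coordinate changes preserve $s$, so it is also an ordinary cusp of its slice. This proves (b).

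Immersions are locally injective, and so is $(q^2,q^3,s)$. We have therefore also shown that **$\Phi$ is locally injective at every point, including those with $s=0$.**

### Step 4. Self-intersections

Write $\Gamma=\Gamma_{m,n}$. Since

$$
\Gamma(t)=(1+p)\,e^{i(m-n)t}\Big(1+\frac{1-p}{1+p}\,e^{2int}\Big),\qquad \Big|\frac{1-p}{1+p}\Big|<1,
$$

the curve $\Gamma$ avoids $0$ and has winding number $m-n$ about it. The same holds for $F(s,\cdot)$ when $s$ is small. If $|m-n|\ge2$, none of these curves is a Jordan curve. Then $f$ has self-intersections at every small height.

Now let $|m-n|=1$. From $\Gamma=2e^{imt}(\cos nt-ip\sin nt)$ and (8),

$$
\operatorname{Im}(\bar\Gamma\,\Gamma')=4m(1-p^2)\cos^2nt .
$$

So $\arg\Gamma$ is strictly monotone. Its total change is $\pm2\pi$, so $\Gamma$ is injective on $S^1$.

Suppose that $f$ is injective on no punctured neighbourhood of $0$. Then there are $s_k\to0$ and $t_k\ne t_k'$ with $\Phi(s_k,t_k)=\Phi(s_k,t_k')$. Pass to a subsequence along which $t_k$ and $t_k'$ converge. The two limits have the same image under $\Gamma$, so they are equal. This contradicts the local injectivity of $\Phi$ along $s=0$.

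This proves (c) and completes the proof of Theorem 1. $\blacksquare$

## 4. Complete ends

The same formulas give the companion result for complete ends, due to [GMM] and stated in this form in [KRUY2]. We do not reprove the second-order terms for complete ends, or the application to caustics, which are separate results of [KRUY2].

**Proposition 3.** *Let $f$ be a complete regular end. After an isometry, a punctured neighbourhood of $0$ has coordinates $(t,h)$ in which*

$$
f=\big(c\,e^{imt}h^{1+p}+o(h^{1+p}),\ h\big),\qquad c\ne0,\qquad p=-\frac{1+\alpha}{2}\in(-1,0].
$$

*Here $m$ is the smaller ramification order of $G$ and $G_*$, a constant map having order $\infty$. The number $\alpha$ is whichever of $(dG_*/dG)(0)$ and its reciprocal has modulus at most $1$.*

*Proof.* The end is weakly complete because $|\omega+\bar\theta|^2\le2(|\omega|^2+|\theta|^2)$. In Lemma 2, finite type was used only to exclude a pole of $w$. Completeness excludes it too: with a pole, (5) gives $\log|\rho|=-2x+o(1)$, which changes sign on every small circle. So the conclusions of Lemma 2 hold.

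Right multiplication of $E$ by $\left(\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right)$ preserves $f$, exchanges $G$ and $G_*$, and changes the sign of $u$. We may thus assume $a\ge0$ and, after a translation, $M(0)=0$. Then $M=(a/m)z^m+O(z^{m+1})$. For $z=re^{it}$, formula (2) gives

$$
\zeta=(c_1+o(1))\,z^m,\qquad h=(c_2+o(1))\,r^{m+a},\qquad c_2>0 .
$$

If $a>0$, then $c_1=1+a/m$. If $a=0$, then $c_1=\tanh x(0)$, which is nonzero by Lemma 2. Moreover,

$$
r\,\partial_r\log h=m-\tanh x\cdot\operatorname{Re}(zu')\longrightarrow m+a>0 .
$$

So $(t,h)$ are coordinates near the puncture. Eliminating $r$ gives the stated expansion with $p=-a/(m+a)\in(-1,0]$.

Finally, $G=(a/m+1)z^m+O(z^{m+1})$ and $G_*=(a/m-1)z^m+O(z^{m+1})$. This identifies $m$ and gives $\alpha=(a-m)/(a+m)$, so that $p=-(1+\alpha)/2$. $\square$

## References

[GMM] J. A. Gálvez, A. Martínez and F. Milán, *Flat surfaces in the hyperbolic 3-space*, Math. Ann. **316** (2000), 419–435.

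[KRSUY] M. Kokubu, W. Rossman, K. Saji, M. Umehara and K. Yamada, *Singularities of flat fronts in hyperbolic space*, Pacific J. Math. **221** (2005), 303–351; addendum, **294** (2018), 505–509.

[KRUY1] M. Kokubu, W. Rossman, M. Umehara and K. Yamada, *Flat fronts in hyperbolic 3-space and their caustics*, J. Math. Soc. Japan **59** (2007), 265–299; arXiv:math/0511012.

[KRUY2] M. Kokubu, W. Rossman, M. Umehara and K. Yamada, *Asymptotic behavior of flat surfaces in hyperbolic 3-space*, J. Math. Soc. Japan **61** (2009), 799–852; arXiv:0708.0300.

[KUY1] M. Kokubu, M. Umehara and K. Yamada, *An elementary proof of Small's formula for null curves in PSL(2,C) and an analogue for Legendrian curves in PSL(2,C)*, Osaka J. Math. **40** (2003), 697–715.

[KUY2] M. Kokubu, M. Umehara and K. Yamada, *Flat fronts in hyperbolic 3-space*, Pacific J. Math. **216** (2004), 149–175.

[LLR] R. Langevin, G. Levitt and H. Rosenberg, *Hérissons et multihérissons (enveloppes paramétrées par leur application de Gauss)*, Banach Center Publ. **20** (1988), 245–253.

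[Ro] P. Roitman, *Flat surfaces in hyperbolic space as normal surfaces to a congruence of geodesics*, Tohoku Math. J. **59** (2007), 21–37.
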